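# Exact Summation over Vortex Loops and the Mass of the Gauge Boson in the Abelian Higgs Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The grand canonical ensemble of small vortex loops in the London limit of the 3D Ginzburg-Landau theory and of the 4D Abelian Higgs model is summed without approximations. At every fugacity the loops act as a dielectric: no Debye mass appears, the charge is not renormalized, and open strings keep a positive tension. This corrects the sine-Gordon description of the ensemble. Below an explicit fugacity threshold, which stays positive as the gauge coupling tends to zero, we prove that the propagator has an isolated pole, and we locate it.

The method is then applied to the lattice model with the Villain action, where all vortex configurations are summed over. For compact and noncompact gauge fields in $D\ge3$ dimensions, we prove a mass gap as soon as the Higgs condensate exceeds a constant, however small the gauge coupling is. The mass of the gauge boson is found up to an exponentially small relative error.

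## 1 Introduction

In the dual-superconductor picture of confinement [1], the flux tube between two quarks is an open vortex. The vacuum around it contains closed vortices. One would like to know how they affect the mass of the gauge boson, the field correlators and the string tension.

Antonov [2] studied this question in the London limit, for a dilute gas of small loops with a general invariant distribution of shapes. In 3D he obtained the effective action

$$S=\int d^3x\left[\frac1{4\eta^2}H_{\mu\nu}^2+\frac{q^2}2{\bf h}^2-2\zeta\cos\frac{|{\bf h}|}{\Lambda}\right],\tag1$$

with an analogous result in 4D. Here ${\bf h}$ is the dual field, $H_{\mu\nu}$ its field strength, $\eta$ the Higgs condensate, $q$ the charge, $\zeta$ the fugacity and $\Lambda$ a cutoff. He concluded that the mass $m=q\eta$ acquires a Debye term, $M^2=m^2+m_D^2$, and that external monopoles interact as in compact QED with the charge $Q=M/\eta$. Later work extended Eq. (1) to $SU(N)$-inspired models [3] and derived from it a power-like tail of the field correlators [4]. However, Eq. (1) rests on replacing the gradient of ${\bf h}$ by ${\bf h}/L$, where $L$ is the distance between the loops, and this step is not controlled.

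Results for massless fields suggest a different answer. Vortex pairs and rings renormalize the stiffness of a superfluid [5]. Dipole gases are proved not to screen [6], and the vortex gas of the Villain rotator is well understood [7, 8]. These works do not treat a massive pole.

For the massive theory, the proofs of a gap known to us [9, 10, 11] use expansions whose domain shrinks as $m\to0$. The latest is that of Chatterjee and Yakir [11], for the compact lattice model with the cosine action. It applies at fixed $m$ and small $q$, and they indicate an extension to $m^2\ge1/\ln q^{-2}$ in lattice units. Thus $\eta^2$ has to grow almost as $q^{-2}$, and the decay rate is not determined. They leave open how large $\eta$ really has to be as $q\to0$.

Our aim is to sum over the loops with estimates that are uniform as $m\to0$. We prove four statements. Statements (I) and (III) hold at any fugacity. They adapt to vortex loops the inequalities of Refs. [6, 12, 13] and the complex shift of Ref. [14]. Statements (II) and (IV), on the gap and the isolated pole, are the main results and are new to our knowledge.

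The proofs of (II) and (IV) use the Helffer-Sjöstrand representation [15], together with the projection onto constants employed in Refs. [16, 17]. The key point is that the projected operator has twice the original squared mass, while a closed loop couples only to the field strength. The self-energy is therefore analytic beyond the pole, with a bound that does not deteriorate as $m\to0$.

Section 2 treats the Ginzburg-Landau theory, Section 3 the Abelian Higgs model, and Section 4 the lattice model. The Conclusions follow, and the proofs are given in three Appendices.

## 2 Vortex Dipoles in the Ginzburg-Landau Theory

In the dual form of the London limit [2], a vortex current $J_\mu$ has the weight

$$\int{\cal D}{\bf h}\exp\left\{-\int d^3x\left[\frac1{4\eta^2}H_{\mu\nu}^2+\frac{q^2}2{\bf h}^2-2\pi ih_\mu J_\mu\right]\right\}.$$

We use a notation that will also serve in 4D. Regard $\phi=h/\eta$ as a $(D-2)$-form on ${\mathbb R}^D$, write $(\cdot,\cdot)$ for the $L^2$ product, and put

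$$S_0(\phi)=\tfrac12\|d\phi\|^2+\tfrac12m^2\|\phi\|^2,\qquad\omega=-\Delta+m^2.$$

A loop is described by a $(D-1)$-form $s$. This is the current of a membrane spanning the loop, smeared over the vortex core and multiplied by $2\pi\eta$ times the winding number. A gas of loops has the polarization $P=\sum_is_i$ and the current $J=d^*P/2\pi\eta$.

The ensemble is given by a positive measure $\tau(ds)$ on shapes, of total mass $2\zeta$. We assume only the following:

- $\tau$ is invariant under rotations, reflections and $s\to-s$.
- Every $s$ is smooth and vanishes for $|x|>a$.
- The form $s$ and each of its derivatives are bounded uniformly over the ensemble.

Let $\nu(ds)=\tau(ds)\,d^Dy$ be the measure on translated loops, with the position $y$ in a bounded region $\Omega$. The sum over their number is exact:

$$\begin{aligned}{\cal Z}&=\sum_{N}\frac1{N!}\int\prod_{i=1}^N\nu(ds_i)\int{\cal D}\phi\,e^{-S_0+i(d\phi,P)}\\&=\int{\cal D}\phi\exp\left\{-S_0+\int\nu(ds)\cos(d\phi,s)\right\}.\end{aligned}\tag2$$

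For constant $d\phi$, the interaction per unit volume in 3D is $\int\tau(ds)\,\sin\xi/\xi$, where $\xi=|d\phi|\,|\int s|$. For constant $\phi$ it does not depend on $\phi$ at all. The cosine of Eq. (1) therefore cannot arise.

The strength of the interaction is measured by

$$\kappa_0=\int\tau(ds)\|s\|_1^2,\qquad\kappa=\kappa_0\,e^{\sqrt6\,ma}.$$

The actual density of loops is $n(s)\tau(ds)$, where $n(s)=\langle\cos(d\phi,s)\rangle$. For $k$ along the first axis and $I=(1,\dots,D-1)$, define

$$\chi_1(k^2)=\int\tau(ds)\,n(s)\,\hat s_I(k)\hat s_I(-k).$$

In particular, $\chi_1(0)=D^{-1}\int\tau(ds)\,n(s)|\int s|^2$. This is $4\pi^2\eta^2/D$ times the density of the loops times the mean square of their vector area, counted with the winding number.

**(I) Correlators.** *At every fugacity, the two-point functions have a Euclidean-invariant limit as $\Omega\uparrow{\mathbb R}^D$. In momentum space,*

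$$\langle h_\mu h_\nu\rangle=\eta^2\,\Gamma\left(\delta_{\mu\nu}+\frac{\varepsilon k_\mu k_\nu}{m^2}\right),\qquad\Gamma=\frac1{k^2\varepsilon(k^2)+m^2},\tag3$$

$$\langle J_\mu J_\nu\rangle=\frac{k^2\delta_{\mu\nu}-k_\mu k_\nu}{4\pi^2\eta^2}\,{\cal S}_T,\qquad{\cal S}_T=(\varepsilon-1)(k^2+m^2)\,\Gamma.\tag4$$

*The permittivity $\varepsilon$ is nondecreasing in $\zeta$ and obeys*

$$1\le\varepsilon(k^2)\le1+\chi_1(k^2)\le1+\kappa_0.\tag5$$

The proof is in Appendix A. Since $\Gamma\to1/m^2$ as $k\to0$, the Debye mass is exactly zero. Note that Eq. (4) respects $\partial_\mu J_\mu=0$, whereas the correlator of Ref. [2], being proportional to $\delta_{\mu\nu}$, does not.

Bounds at real momenta do not determine the correlation length. This is done by the next statement, which is proved in Appendix B.

**(II) The pole.** *Let $\kappa<1/6$ and $b=\sqrt{3/2}\,m$. Then $\varepsilon(k^2)$ is analytic for $|{\rm Im}\,k|<b$, and there*

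$$|\varepsilon-1|<\tfrac13,\qquad|\varepsilon-1-\chi_1|\le6\kappa^2.\tag6$$

*In this domain $\Gamma$ has exactly one pole, $k^2=-M^2$. It is simple, its residue $R$ is positive, $0<M<b$, and*

$$M^2=\frac{m^2}{\varepsilon(-M^2)},\qquad\left|\frac{m^2}{M^2}-1-\chi_1(0)\right|\le6\kappa^2+3\kappa(ma)^2.\tag7$$

*Let ${\cal Y}_M=e^{-M|x|}/4\pi|x|$. For any $b'<b$, as $|x|\to\infty$,*

$$\begin{aligned}\langle h_\mu(x)h_\nu(0)\rangle&=\eta^2R\left(\delta_{\mu\nu}-M^{-2}\partial_\mu\partial_\nu\right){\cal Y}_M+O(e^{-b'|x|}),\\\langle J_\mu(x)J_\nu(0)\rangle&=\frac{R(m^2-M^2)^2}{4\pi^2\eta^2M^2}\left(\partial_\mu\partial_\nu-\delta_{\mu\nu}\Delta\right){\cal Y}_M+O(e^{-b'|x|}).\end{aligned}\tag8$$

Appendix A also gives $n(s)\ge e^{-\|s\|^2/2}$. Hence, for a fixed distribution of shapes with nonzero vector areas, $\chi_1(0)\ge{\rm const}\cdot\kappa_0$ uniformly in $m$. Equation (7) then shows that $M<m$ for small $\zeta$ and $ma$. The loops make the gauge boson lighter, contrary to Eq. (1).

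Let us now add external monopoles. Their weight is $W[j]=\langle e^{i(\phi,j)}\rangle$ with a suitable source $j$. In Ref. [2], $j$ is the Coulomb field $\frac\eta2\nabla\int d^3y\,\rho({\bf y})/|{\bf x}-{\bf y}|$ of the monopole density $\rho$. This source is longitudinal, and the longitudinal part of $\phi$ is free in Eq. (2). At every fugacity, therefore,

$$W=e^{-\|j\|^2/2m^2}=\exp\left[-\frac\pi{2q^2}\int d^3x\,d^3y\,\frac{\rho({\bf x})\rho({\bf y})}{|{\bf x}-{\bf y}|}\right].\tag9$$

The Coulomb law of Ref. [2] thus holds to all orders, but with $q$ in place of $Q$.

The Coulomb source leaves out the quantized string that joins actual monopoles. For a straight string along a segment $\Sigma$, the source is $j=2\pi\eta\,1_\Sigma(x_\parallel)\varphi(x_\perp)\,dx^\parallel$. Here $\varphi\ge0$ is a smooth radial profile of unit integral, supported in $|x_\perp|\le a$.

**(III) Open strings.** *At every fugacity there is $\sigma_->0$ such that*

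$$e^{-\frac12\langle(\phi,j)^2\rangle}\le W[j]\le e^{-\sigma_-|\Sigma|}.\tag{10}$$

*Let $\sigma$ be any limit point of $-|\Sigma|^{-1}\ln W$ as $\Sigma$ grows. Then, for $a\le r<1/m$ and $s_0=\sup\|s\|_1$,*

$$\frac{\pi\eta^2\left(\ln\frac1{mr}-\frac14\right)}{1+\kappa_0\cosh(\eta s_0/r)}\le\sigma\le2\pi^2\eta^2\int\frac{d^2k}{(2\pi)^2}\,\frac{|\hat\varphi(k)|^2}{k^2\varepsilon(k^2)+m^2}.\tag{11}$$

The proof is in Appendix A. No density of small loops can turn the linear energy of the string into a Coulomb one.

## 3 Small Vortex Loops in the Abelian Higgs Model

In 4D the dual field is the Kalb-Ramond field, with the Lagrangian

$$\frac1{12\eta^2}H_{\mu\nu\lambda}^2+\frac{q^2}4h_{\mu\nu}^2-i\pi h_{\mu\nu}J_{\mu\nu}.$$

The form $s$ now describes a three-volume bounded by the world-sheet of a loop. Equation (2) is unchanged. For constant $d\phi$, the function $\sin\xi/\xi$ is replaced by the Bessel function expression $2J_1(\xi)/\xi$.

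Appendices A and B are written for any $D\ge3$, so statements (I)–(III) hold with the same constants. The correlators become

$$\langle h\otimes h\rangle=\eta^2\,\Gamma\left(1+\frac{\varepsilon}{m^2}\,dd^*\right),\qquad\langle J_{\mu\nu}J_{\lambda\rho}\rangle=\frac{\epsilon_{\mu\nu\alpha\gamma}\epsilon_{\lambda\rho\beta\gamma}k_\alpha k_\beta}{4\pi^2\eta^2}\,{\cal S}_T.\tag{12}$$

For $\kappa<1/6$, their asymptotics is given by Eq. (8) with these tensor structures and with ${\cal Y}_M=MK_1(M|x|)/4\pi^2|x|$.

For the Coulomb field of a monopole current $j^M_\mu$, Eq. (9) becomes

$$W=\exp\left[-\frac1{8\pi^2q^2}\int d^4x\,d^4y\,\frac{j^M_\mu(x)j^M_\mu(y)}{(x-y)^2}\right].$$

In statement (III), $\Sigma$ is now a flat square, and Eq. (10) is an area law.

This has two consequences for the field-correlator approach of Ref. [4]. First, the bilocal cumulant of $W$ is $\langle h\otimes h\rangle$, which decays exponentially by (II). The $|x|^{-4}$ tail found in Ref. [4] is thus absent. Second, by Eq. (10), the bilocal approximation is a rigorous upper bound on the tension of a flat string.

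The proofs of (I) and (II) do not depend on the number of dual fields. They therefore cover the $N-1$ fields of Ref. [3], with a Weyl-invariant ensemble of loops carrying root vectors. By irreducibility, $\varepsilon$ is then a multiple of the unit matrix.

## 4 The Full Ensemble of Vortex Loops on the Lattice

So far the ensemble has been postulated, as in Ref. [2]. On the lattice ${\mathbb Z}^D$, $D\ge3$, it is fixed by the model itself. In the unitary gauge, the Villain action of the London limit reads

$$S=\frac1{2q^2}\|F\|^2+\frac{\eta^2}2\|B\|^2,\qquad F=dB-2\pi l.\tag{13}$$

Here $B$ is a real 1-form and $l$ is an integer 2-form, the vorticity. In the noncompact model one sums over all $l$ with $dl=0$. In the compact model $l$ is unrestricted, so that dynamical monopoles are present. As a volume cutoff, we confine $l$ to a box $\Omega$, while the Gaussian field $B$ lives on the whole lattice.

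**(IV) Mass gap and pole.** *There is $\eta_0=\eta_0(D)$ such that the following holds in both models, for all $\eta\ge\eta_0$ and all $0<m\le1$. Put $\kappa=\exp[-\pi^2\eta^2/(16D+10)]$.*

*(a) Define $M_-$ by $4\sinh^2(M_-/2)=(1-6\kappa)m^2$. For all finitely supported real 1-forms $u,u'$,*

$$\left|\langle e^{i(B,u+u')}\rangle-\langle e^{i(B,u)}\rangle\langle e^{i(B,u')}\rangle\right|\le{\rm const}\sum_{x,y}|u(x)||u'(y)|\,e^{-M_-|x-y|},\tag{14}$$

*with a constant independent of $\Omega$, $u$ and $u'$.*

*(b) The correlator of $F$ has a limit as $\Omega\uparrow{\mathbb Z}^D$. Define $b$ by $4\sinh^2(b/2)=\frac32m^2$. There are ${\cal N}>0$ and $0<M<b$ such that, for any $b'<b$,*

$$\sum_{x_2,\dots,x_D}\langle F_{12}(x)F_{12}(0)\rangle=-{\cal N}e^{-M|x_1|}+O(e^{-b'|x_1|}),\tag{15}$$

$$\left|4\sinh^2(M/2)-m^2\right|\le16\kappa\,m^2.\tag{16}$$

The proof is in Appendix C. Part (a) gives exponential clustering of all Wilson lines and loops. Part (b) shows that its rate is sharp up to a factor $1+O(\kappa)$, and that the gauge boson is an isolated pole.

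The threshold $\eta_0$ does not depend on $q$. For the Villain action in $D\ge3$, this answers the question raised in Ref. [11]: the condensate needed for a gap stays bounded as $q\to0$.

## 5 Conclusions

We have summed exactly over the ensemble of small vortex loops. Instead of adding a Debye mass, the loops replace $k^2$ by $k^2\varepsilon(k^2)$ in the propagator. At every fugacity the charge is unchanged and flat strings have a positive tension. For $\kappa<1/6$ the correlators are governed by a single pole, whose position is given by Eq. (7). In the lattice model, the gap and the pole persist at fixed condensate down to arbitrarily small gauge coupling.

Several questions remain open. We have not proved the existence of the pole in a dense gas, and we have not summed over the shapes of the open string. The lattice proof uses the Gaussian form of the Villain action, so it does not settle the question of Ref. [11] for the cosine action.

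## Appendix A. Inequalities Valid at Any Fugacity

Let $\mu_0$ be the Gaussian measure with the covariance $C=(d^*d+m^2)^{-1}$. The field $\psi=d\phi$ has the covariance $G=d\omega^{-1}d^*$. This equals $k^2/(k^2+m^2)$ on exact forms and vanishes on their complement. Put

$$Z(f)=\int d\mu_0\exp\int\nu(ds)\cos(\psi+f,s),$$

so that $\langle e^{i(P,f)}\rangle=Z(f)/Z(0)$. Differentiating twice, we get

$${\cal S}\equiv\langle P\otimes P\rangle=\langle A\rangle-{\rm Cov}(U,U),\tag{A.1}$$

where

$$A=\int\nu(ds)\cos(\psi,s)\,s\otimes s,\qquad U=\int\nu(ds)\sin(\psi,s)\,s.$$

Young's inequality gives $\|A\|\le\kappa_0$. Integrating over $\phi$ at fixed loops gives

$$\langle\phi\otimes\phi\rangle=C-Cd^*{\cal S}\,dC.\tag{A.2}$$

*Monotonicity.* Take two copies $\phi',\phi''$ of the field and put $\phi_\pm=(\phi'\pm\phi'')/2$. Under $\mu_0\otimes\mu_0$, these are independent and identically distributed. The product of the two interactions is

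$$\exp\left[2\int\nu(ds)\cos(d\phi_+,s)\cos(d\phi_-,s)\right].$$

Expanding the exponential shows that the doubled average $[\Phi,\Phi']=\langle\Phi(\phi_+)\Phi'(\phi_-)\rangle$ is a positive semidefinite bilinear form.

The derivative of $W[j]$ with respect to $\nu(ds)$ equals $2[\Phi,\Phi]$ with $\Phi=\sin(\phi,j)\sin(d\phi,s)$. Hence $W[j]$ increases with $\nu$, and so does $n(s)=W[d^*s]$. In particular, $n(s)\ge e^{-(s,Gs)/2}\ge e^{-\|s\|^2/2}$.

Next, shift $d\phi'$ by $f$. This shifts both $d\phi_\pm$ by $f/2$ and preserves the positivity of the form. The derivative of $\ln[Z(f)/Z(0)]$ equals $-2[\Phi,\Phi]$ with $\Phi=\sin(d\phi+f/2,s)$. Letting $f\to0$ shows that ${\cal S}$ increases with $\nu$.

Thus $W$, $\langle A\rangle$ and ${\cal S}$ increase with $\Omega$ and are bounded. They converge, the operators strongly. The limits do not depend on the sequence of regions and are therefore Euclidean invariant. At momentum $k$, the exact $(D-1)$-forms carry an irreducible representation of $O(D-1)$ that is inequivalent to its complement. On them ${\cal S}$ is a scalar ${\cal S}_T(k^2)\ge0$, and $\langle A\rangle$ equals $\chi_1(k^2)$.

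*Proof of (I).* Let $\partial_uS$ be the derivative of the full action in Eq. (2) along a test form $u$. Integration by parts gives

$$\langle(U,f)\,\partial_uS\rangle=(f,\langle A\rangle du),\qquad\langle(\partial_uS)^2\rangle=(u,C^{-1}u)+(du,\langle A\rangle du).$$

Inserting these into $\langle[(U,f)-\partial_uS]^2\rangle\ge0$ and using Eq. (A.1), we find

$$(f,{\cal S}f)\le\big(f-du,\langle A\rangle(f-du)\big)+(u,C^{-1}u).$$

In infinite volume, take $f$ exact and minimize over $u$. This yields ${\cal S}_T\le\chi_1/(1+G\chi_1)$. Therefore

$$\chi\equiv\frac{{\cal S}_T}{1-G{\cal S}_T}$$

lies between $0$ and $\chi_1$ and increases with $\zeta$. With $\varepsilon=1+\chi$, Eq. (A.2) gives Eqs. (3)–(5) and (12).

*Proof of (III).* The doubled weight is even in $\phi_+$ and $\phi_-$ separately. Hence

$$W[j]\,W[j']=[\cos(\phi,j+j'),\cos(\phi,j-j')].$$

Taking $j'=j$ and applying the Cauchy-Schwarz inequality gives $W[j]^4\le W[2j]$. Consequently $W[j]\ge W[2^{-n}j]^{4^n}$, and $n\to\infty$ gives the lower bound in Eq. (10).

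Now divide $\frac12\langle(\phi,j)^2\rangle$ by $|\Sigma|$. As $\Sigma$ grows, $|\hat1_\Sigma|^2/|\Sigma|$ tends to $(2\pi)^{D-2}\delta(k_\parallel)$. The integral over $k_\perp$ is bounded and continuous in $k_\parallel$, as one sees by taking $k^2$ as the integration variable. At $k_\parallel=0$ the source is transverse. This gives the upper bound in Eq. (11).

For the remaining bounds, shift $\phi\to\phi+iu$ in each Gaussian integral of the series (2). This is allowed for $u,du\in L^2$. Since ${\rm Re}\cos(x+iy)\le\cos x+\cosh y-1$, we obtain

$$W[j]\le\exp\left\{-(u,j)+S_0(u)+\int\nu(ds)\,[\cosh(du,s)-1]\right\}.$$

Choose $u=1_\Sigma(x_\parallel)v(x_\perp)\,dx^\parallel$. The exterior derivative does not act on $1_\Sigma$, so $|du|=1_\Sigma|\nabla v|$. Using $\cosh y-1\le\frac12y^2\cosh y$, we get $W\le e^{-\sigma_-|\Sigma|}$ with

$$\sigma_-=\sup_v\int d^2x\left\{2\pi\eta\varphi v-\tfrac12\left[1+\kappa_0\cosh(s_0\|\nabla v\|_\infty)\right]|\nabla v|^2-\tfrac12m^2v^2\right\}.$$

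A small multiple of $\varphi$ shows that $\sigma_->0$. To get the explicit bound, put $E=1+\kappa_0\cosh(\eta s_0/r)$ and

$$v=\frac\eta E\ln\frac1{m\max(|x|,r)}\quad\text{for }|x|<\frac1m,$$

with $v=0$ elsewhere. The first two terms then add up to at least $(\pi\eta^2/E)\ln(1/mr)$. The third is at least $-\pi\eta^2/4E$. This proves Eq. (11).

## Appendix B. Analyticity of the Self-Energy

Let $X$ be ${\mathbb R}^D$ or ${\mathbb Z}^D$. For an operator $O$ on $L^2(X)$, put

$$\|O\|_b=\sup_{|\beta|\le b}\|e^{\beta\cdot x}Oe^{-\beta\cdot x}\|.$$

This norm is submultiplicative, and bounds on it survive weak limits. If $O$ is translation invariant, then $e^{\beta\cdot x}Oe^{-\beta\cdot x}$ has the symbol $O(p+i\beta)$. By the Paley-Wiener theorem, this symbol is analytic for $|\beta|<b$ and bounded by $\|O\|_b$.

We first prove an estimate that will also be used on the lattice. Let $\mu_0$ now have the covariance $\omega^{-1}$. Let ${\sf d}$ be a translation-invariant operator with ${\sf d}^*{\sf d}\le\omega$. Let $\nu$ be a real, possibly signed, measure with $\int|\nu|(ds)\,(1+\|s\|^2+\|{\sf d}^*s\|^2)<\infty$.

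Define $Z(f)$, $A$ and $U$ as in Appendix A, with ${\sf d}\phi+f$ as the argument of the sines and cosines. Put $G={\sf d}\omega^{-1}{\sf d}^*$ and ${\cal S}=-\partial_f^2\ln Z(f)$, so that Eq. (A.1) still holds. Assume that, for all $\phi$,

$$\|A\|_b\le\kappa<\tfrac12,\qquad\omega+{\sf d}^*A{\sf d}\ge\ell_0>0,\qquad\sup_{\ell\ge\ell_0}\|{\sf d}(\omega+\ell)^{-1}{\sf d}^*\|_b\le K\le\frac1{2\kappa}.\tag{B.1}$$

We claim that there is an operator $\Pi$ such that

$${\cal S}=\Pi-\Pi G{\cal S},\qquad\|\Pi\|_b\le\frac\kappa{1-K\kappa},\qquad\|\Pi-\langle A\rangle\|_b\le2K\kappa^2.\tag{B.2}$$

*The covariance formula.* Write the interacting measure as $\mu\propto e^{-V}\mu_0$, and let $\nabla$ be the functional gradient in $L^2(X)$. The functionals $V$, $\nabla V$ and $\nabla^2V={\sf d}^*A{\sf d}$ are bounded.

Let ${\cal P}$ be the set of polynomials in the field smeared with Schwartz functions. On ${\cal P}$, consider

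$${\cal L}=\nabla^*\nabla={\cal L}_0+(\nabla V,\nabla),$$

where the adjoint is taken in $L^2(\mu)$. Here ${\cal L}_0$ is the second quantization of $\omega$, which is essentially self-adjoint on ${\cal P}$ in $L^2(\mu_0)$. The second term has relative bound zero, and the norms of $L^2(\mu)$ and $L^2(\mu_0)$ are equivalent. Hence $({\cal L}+t){\cal P}$ is dense for large $t$, and ${\cal L}$ is essentially self-adjoint. By the Gaussian Poincaré inequality, its kernel consists of the constants.

Differentiation gives $\nabla{\cal L}\Phi=H\nabla\Phi$, where $H={\cal L}+\omega+{\sf d}^*A{\sf d}\ge\ell_0$ acts on $L^2(\mu)\otimes L^2(X)$. Thus

$$\|{\cal L}\Phi\|^2=\langle\nabla\Phi,H\nabla\Phi\rangle\ge\ell_0\langle\Phi,{\cal L}\Phi\rangle.$$

It follows that ${\cal L}\ge\ell_0$ on functions of zero mean, and that ${\cal L}{\cal P}$ is dense among them. The same identity shows that

$${\rm Var}\,\Psi=\|H^{-1/2}\nabla\Psi\|^2\quad\text{for }\Psi\in{\cal L}{\cal P}.$$

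This extends to any bounded $\Psi$ with a bounded gradient. Indeed, let $\Psi_n\in{\cal L}{\cal P}$ tend to $\Psi-\langle\Psi\rangle$. Then $H^{-1/2}\nabla\Psi_n$ converges. Integration by parts against polynomial vector fields, which form a core of $H$, identifies the limit as $H^{-1/2}\nabla\Psi$.

*The expansion.* Apply this formula to $\Psi=(U,f')$, whose gradient is ${\sf d}^*Af'$. Let ${\sf E}$ be the projection onto constants in $L^2(\mu)$, and put ${\cal G}={\sf d}({\cal L}+\omega)^{-1}{\sf d}^*$. Then $\|{\cal G}\|\le1$ and ${\sf d}H^{-1}{\sf d}^*={\cal G}(1+A{\cal G})^{-1}$. Equation (A.1) becomes

$${\cal S}=\sum_{n\ge0}(-1)^n\,{\sf E}A({\cal G}A)^n{\sf E}.\tag{B.3}$$

Write ${\cal G}=G{\sf E}+{\cal G}'$, where ${\cal G}'={\cal G}(1-{\sf E})$. Grouping the terms by the first occurrence of $G{\sf E}$ gives ${\cal S}=\Pi-\Pi G{\cal S}$, with

$$\Pi=\sum_{n\ge0}(-1)^n\,{\sf E}A({\cal G}'A)^n{\sf E}.\tag{B.4}$$

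The operator ${\cal L}$ commutes with $\omega$ and with $e^{\beta\cdot x}$, and ${\cal L}\ge\ell_0$ on the range of $1-{\sf E}$. The spectral theorem therefore gives $\|{\cal G}'\|_b\le K$. Summing the geometric series proves Eq. (B.2).

*Proof of (II).* Take ${\sf d}=d$ and $f=0$. Replacing $C$ by $\omega^{-1}$ does not change the law of $d\phi$. We check the three conditions (B.1).

The kernel of $A$ vanishes for $|x-y|>2a$, so $\|A\|_b\le\kappa_0e^{2ba}=\kappa$. Since $d^*d\le-\Delta$ and $\kappa<1$, we may take $\ell_0=m^2$. For $\ell\ge m^2$ and $\beta^2\le\frac32m^2$, the symbol of $d(\omega+\ell)^{-1}d^*$ at $p+i\beta$ has norm at most

$$\frac{p^2+\beta^2}{p^2-\beta^2+2m^2}\le3.$$

Hence $K=3$, independently of $m$.

By Eq. (B.3), $\|{\cal S}\|\le\kappa/(1-\kappa)<1$. Therefore $\Pi={\cal S}(1-G{\cal S})^{-1}$ converges strongly together with ${\cal S}$ as $\Omega$ grows. The limit is Euclidean invariant, obeys Eq. (B.2), and equals $\chi$ on exact forms. For $k$ along the first axis, $\chi(k^2)=\Pi_{II}(k)$ is even and analytic in $k$. This proves Eq. (6), with $|\chi|\le\bar\chi\equiv\kappa/(1-3\kappa)<1/3$.

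Put $z=k^2$. The domain of analyticity contains the disc $|z|<b^2$. Every zero of $z+m^2+z\chi(z)$ satisfies $|z|\le m^2/(1-\bar\chi)<b^2$. On a circle between these two radii, $|z\chi|<|z+m^2|$. By Rouché's theorem there is exactly one zero, and it is simple. It is real by conjugation symmetry. The function is positive for $z\ge0$, so the zero is negative and $R>0$. Furthermore,

$$|\chi_1(-M^2)-\chi_1(0)|\le\kappa_0(\cosh2ba-1)\le3\kappa(ma)^2.$$

Together with Eq. (6), this gives Eq. (7).

It remains to pass to coordinate space. Each term of Eq. (B.4) begins with $A$, and the derivatives of $s$ are uniformly bounded. Hence $\|\Delta^n\Pi\|_b<\infty$ for all $n$, so $\chi$ decreases faster than any power of $z$. The same holds for ${\cal S}_T$, $\Gamma-(z+m^2)^{-1}$ and $\varepsilon\Gamma-(z+m^2)^{-1}$.

For $M_1=m$ or $M$, write

$$\frac1{z+M_1^2}=\frac{e^{-a^2(z+M_1^2)}}{z+M_1^2}+\int_0^{a^2}dt\,e^{-t(z+M_1^2)}.$$

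The Fourier transform of the last term has a Gaussian tail. Up to such terms, each of $\Gamma$, $\varepsilon\Gamma$ and ${\cal S}_T$ is thus its pole term plus a rapidly decreasing function analytic for $|{\rm Im}\,k|<b$. A shift of the contour bounds the transform of the latter, and its derivatives, by $O(e^{-b'|x|})$. The three residues are $R$, $Rm^2/M^2$ and $R(m^2-M^2)^2/M^2$. This yields Eq. (8).

## Appendix C. Summation over the Vortex Loops on the Lattice

Let $J=*l$ be the integer $(D-2)$-form on the dual lattice, and put $g=4\pi^2\eta^2$. The position of a cell is its midpoint. Integrating over $B$ in Eq. (13) gives the weight

$$e^{-\frac g2(J,(d^*d+m^2)^{-1}J)}=e^{-\frac12({\cal J},\omega^{-1}{\cal J})},\qquad{\cal J}=\sqrt g\,\big(J,\ m^{-1}d^*J\big).$$

*Cluster expansion.* We follow Refs. [7, 8] in splitting off a local part of the interaction. With $c=1/(8D+5)$, the operator $1-c\omega$ is strictly positive. Let $\phi=(\phi_1,\phi_2)$ be a pair of forms with the covariance $\omega^{-1}$. Then

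$$\sum_Je^{-\frac12({\cal J},\omega^{-1}{\cal J})+i({\cal J},f)}=\int d\mu_0\ \Xi\big((1-c\omega)^{1/2}\phi+f\big),\qquad\Xi(v)=\sum_Je^{-\frac c2\|{\cal J}\|^2+i({\cal J},v)}.$$

Decompose $J$ into connected components $\gamma$, two cells being adjacent if they have a common point. Then $\Xi$ is a hard-core polymer gas, whose activities have the moduli

$$z_\gamma=\exp\left[-\tfrac12cg\left(\|\gamma\|^2+m^{-2}\|d^*\gamma\|^2\right)\right].$$

Put $|\gamma|=\|\gamma\|_1\le\|\gamma\|^2$. At most ${\rm const}^N$ polymers with $|\gamma|=N$ contain a given cell.

We use the Kotecký-Preiss theorem [18] in the following form. Suppose that activities $w_\gamma$ satisfy $\sum_{\gamma'\,{\rm touching}\,\gamma}|w_{\gamma'}|e^{|\gamma'|}\le|\gamma|$ for all $\gamma$. Then the Mayer series of $\ln\Xi$ converges absolutely. Moreover, the moduli of its terms containing $\gamma$ add up to at most $|w_\gamma|e^{|\gamma|}$.

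For large $g$, the hypothesis holds even for $w_\gamma=z_\gamma^{1/2}$. Using the symmetry $J\to-J$, we obtain

$$\ln\Xi(v)=\sum_{\cal C}z_{\cal C}\cos({\cal J}_{\cal C},v),\qquad\sum_{{\cal C}\ni x}|z_{\cal C}|\,e^{\frac14cg(N_{\cal C}+o_{\cal C}/m^2)}\le1.\tag{C.1}$$

Here ${\cal C}$ runs over clusters, $J_{\cal C}$ is the total current of a cluster, and $N_{\cal C}$ is the sum of $|\gamma|$ over its polymers. The number $o_{\cal C}$ is $0$ if $d^*J_{\cal C}=0$ and $1$ otherwise. The coefficients $z_{\cal C}$ are real.

A cluster lies in a cube of side $N=N_{\cal C}$. If $o_{\cal C}=0$, contract this cube onto a corner, one axis at a time. Each step sweeps out a chain of $\ell^1$-norm at most $N^2$, and does not increase the norm of the current. Since $D-2\ge1$, the current vanishes at the end. Hence $J_{\cal C}=d^*t$ with $t$ supported in the cube and $\|t\|_1\le DN^2$.

Define

$${\sf d}_0\phi=(d\phi_1,\,m\phi),\qquad{\sf d}={\sf d}_0(1-c\omega)^{1/2}.$$

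Put $s_{\cal C}=(\sqrt g\,t,0)$ if $o_{\cal C}=0$, and $s_{\cal C}=(0,{\cal J}_{\cal C}/m)$ otherwise. Then ${\cal J}_{\cal C}={\sf d}_0^*s_{\cal C}$ and ${\sf d}^*{\sf d}\le\omega$. We are in the setting of Appendix B, with $\nu=\sum z_{\cal C}\delta_{s_{\cal C}}$ and

$$\langle e^{i({\cal J},f)}\rangle=Z({\sf d}_0f)/Z(0).$$

*The conditions (B.1).* We have $\|s_{\cal C}\|_1\le3D\sqrt g\,N^2m^{-2o_{\cal C}}$. The Schur test and Eq. (C.1) give

$$\|A\|_b\le{\rm const}\cdot g\left(1+m^{-4}e^{-cg/4m^2}\right)\sum_{N\ge1}N^{D+4}e^{(b\sqrt D-cg/4)N}\le e^{-cg/8}=\kappa.$$

The last inequality holds for large $g$, uniformly in $m\le1$ and in $f$. We choose $\eta_0$ so that also $\kappa\le1/40$. Then $\omega+{\sf d}^*A{\sf d}\ge(1-\kappa)\omega$, and we may take $\ell_0=\frac34m^2$.

Put $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$ and $\hat\beta^2=\sum_\mu4\sinh^2(\beta_\mu/2)$, and note that $\hat\beta^2\le4\sinh^2(|\beta|/2)$. At momentum $p+i\beta$ with $|\beta|\le b$, we have

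$${\rm Re}\,\omega\ge\hat p^2-\hat\beta^2+m^2,\qquad|1-c\omega|\le\tfrac32,\qquad\|{\sf d}_0\|^2\le\hat p^2+\hat\beta^2+m^2.$$

The symbol of ${\sf d}(\omega+\ell)^{-1}{\sf d}^*$ therefore has norm at most

$$\frac32\,\frac{\hat p^2+\hat\beta^2+m^2}{\hat p^2-\hat\beta^2+m^2+\ell}.\tag{C.2}$$

This gives $K=15$, and hence $\|\Pi\|_b\le2\kappa$.

*Proof of (a).* For $|\beta|\le M_-$ and all $\ell\ge0$, the expression (C.2) is at most $1/(2\kappa)$. By Eq. (B.3), $\|{\cal S}\|_{M_-}\le2\kappa$ for every background $f$.

At fixed $l$, the field $B$ is Gaussian, with the mean $2\pi\omega^{-1}d^*l$ and the covariance $q^2(d^*d+m^2)^{-1}$. Thus

$$w(u)\equiv\langle e^{i(B,u)}\rangle=e^{-\frac12q^2(u,(d^*d+m^2)^{-1}u)}\,\frac{Z(f_u)}{Z(0)},\qquad f_u={\sf d}_0\big(\eta^{-1}{*d}\omega^{-1}u,\ 0\big).$$

It follows that

$$\ln\frac{w(u+u')}{w(u)w(u')}=-q^2\big(u,(d^*d+m^2)^{-1}u'\big)-\int_0^1\!\!\int_0^1dt\,dt'\,(f_u,{\cal S}f_{u'}),$$

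where ${\cal S}$ is taken in the background $tf_u+t'f_{u'}$. All operators on the right have norms $\|\cdot\|_{M_-}$ bounded uniformly in $\Omega$, $u$ and $u'$. Expand $u$ and $u'$ in single links, and for each pair of links direct $\beta$ along the line joining them. This bounds the logarithm by the right-hand side of Eq. (14). Since $0<w\le1$, Eq. (14) follows.

*Proof of (b).* For a centred discrete Gaussian distribution on a lattice, $\cos(J,f)$ and $\cos(J,f')$ are positively correlated [13]. Averaging over $f'$ turns the second cosine into the indicator that $J$ is supported in a smaller box. Hence $\langle\cos(J,f)\rangle$ decreases with $\Omega$, and

$$T\equiv\langle{\cal J}\otimes{\cal J}\rangle={\sf d}_0^*{\cal S}{\sf d}_0$$

increases. Being bounded, $T$ converges strongly to a limit that has all the lattice symmetries.

Put $\Theta={\sf d}_0^*\Pi{\sf d}_0$. Equation (B.2) gives

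$$T=\Theta-\Theta(\omega^{-1}-c)T,\qquad\Theta=T\sum_{n\ge0}\big[(\omega^{-1}-c)T\big]^n.$$

The series converges uniformly in $\Omega$, because its terms equal ${\sf d}_0^*{\cal S}(G{\cal S})^n{\sf d}_0$. So $\Theta$ also converges to an invariant limit. The bound

$$|(f,\Theta f')|\le2\kappa\,\|e^{-\beta\cdot x}{\sf d}_0f\|\,\|e^{\beta\cdot x}{\sf d}_0f'\|$$

passes to the limit. The symbol of $\Theta$ is therefore analytic for $|\beta|<b$, with norm at most $2\kappa(\hat p^2+\hat\beta^2+m^2)$.

Let the momentum $k$ point along the first axis, and put $z=4\sin^2(k/2)$, so that $|z|=\hat p^2+\hat\beta^2$. The component $J_{3\dots D}$ is the only component of ${\cal J}$ that is odd under all the reflections of the axes $3,\dots,D$ and even under that of the axis 2. It thus decouples from the others. The corresponding diagonal element $\theta$ of $\Theta$ is even and periodic in $k$. It is hence analytic in $z$, in a domain containing the disc $|z|<\frac32m^2$.

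With $\tilde\theta=\theta/(1-c\theta)$, we find for this component

$$T=\frac{\omega\tilde\theta}{\omega+\tilde\theta},\qquad|\tilde\theta|\le4\kappa\,(|z|+m^2).$$

At fixed $l$, the field $F_{12}$ has the mean $-2\pi m^2l_{12}/\omega$ and the variance $q^2z/\omega$. Therefore

$$\langle F_{12}F_{12}\rangle=q^2\left[\frac z\omega+\frac{m^2T}{\omega^2}\right]=q^2\left[1-\frac{m^2}{z+m^2+\tilde\theta(z)}\right].$$

Every zero of the denominator lies in the disc $|z+m^2|<16\kappa m^2$. On the boundary of this disc, $|\tilde\theta|<|z+m^2|$. By Rouché's theorem there is exactly one zero, and it is simple. It is real by conjugation symmetry. The derivative there is positive, since the denominator has the sign of $z+m^2$ at both ends of the real diameter.

Writing the zero as $z=-4\sinh^2(M/2)$ gives Eq. (16). Shifting the contour of the $k$-integral past this pole, towards $|{\rm Im}\,k|=b$, gives Eq. (15) with ${\cal N}>0$.

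## References

[1] S. Mandelstam, Phys. Rep. **23** (1976) 245; G. 't Hooft, in *High Energy Physics*, ed. A. Zichichi (Editrice Compositori, Bologna, 1976).

[2] D. Antonov, *The Abelian Higgs model as an ensemble of vortex loops*, hep-th/9906032.

[3] D. Antonov, hep-th/9908033; D. Antonov, L. Del Debbio and D. Ebert, hep-th/0410167.

[4] D. Antonov and D. Ebert, *Confinement in the Abelian-Higgs-type theories: string picture and field correlators*, hep-th/0404258.

[5] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6** (1973) 1181; G. A. Williams, Phys. Rev. Lett. **59** (1987) 1926.

[6] Y. M. Park, Commun. Math. Phys. **70** (1979) 161; J. Fröhlich and T. Spencer, J. Stat. Phys. **24** (1981) 617; J. Dimock and T. R. Hurd, J. Stat. Phys. **66** (1992) 1277.

[7] J. Fröhlich and T. Spencer, Commun. Math. Phys. **83** (1982) 411.

[8] P. Dario and W. Wu, *Massless phases for the Villain model in $d\ge3$*, arXiv:2002.02946. The cluster expansion there follows notes of R. Bauerschmidt.

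[9] K. Osterwalder and E. Seiler, Ann. Phys. **110** (1978) 440.

[10] T. Balaban, D. Brydges, J. Imbrie and A. Jaffe, Ann. Phys. **158** (1984) 281.

[11] S. Chatterjee and O. Yakir, *Correlation decay for U(1) lattice Higgs theory: the case of small mass*, arXiv:2509.19176.

[12] J. Ginibre, Commun. Math. Phys. **16** (1970) 310; J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59** (1978) 235.

[13] O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, SIAM J. Discrete Math. **31** (2017) 749.

[14] O. McBryan and T. Spencer, Commun. Math. Phys. **53** (1977) 299.

[15] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74** (1994) 349; A. Naddaf and T. Spencer, Commun. Math. Phys. **183** (1997) 55.

[16] J. Sjöstrand, St. Petersburg Math. J. **8** (1997) 123; V. Bach, T. Jecko and J. Sjöstrand, Ann. Henri Poincaré **1** (2000) 59.

[17] J. G. Conlon and T. Spencer, Trans. Amer. Math. Soc. **366** (2014) 1257.

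[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103** (1986) 491; D. Ueltschi, Moscow Math. J. **4** (2004) 511.
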